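\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MinVol}{\mathrm{MinVol}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title[Reducible 3-manifolds and minimal volume]{Homeomorphisms of reducible 3-manifolds and the minimal volume of their mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finite covers, which homeomorphisms of a reducible 3-manifold have a mapping torus of zero minimal volume: they are the fibre-preserving homeomorphisms of Seifert fibred submanifolds, extended by the identity. The proof rests on a structure theorem for fundamental groups of 4-manifolds that collapse with bounded curvature. We also show that the mapping tori of a given closed 3-manifold have uniformly bounded minimal volume. As an application, we obtain towers of finite covers whose minimal volumes stay between two positive constants.
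\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented connected 3-manifold, with prime decomposition
$$M=M_1\#\cdots\#M_n\#(\#_m S^1\times S^2).$$
Homeomorphisms of $M$ will preserve the orientation and will be taken smooth. We write $\Mod(M)$ for the group of their isotopy classes and $M_f$ for the mapping torus of $f$. Our references for 3-manifolds are \cite{He,AFW}.

We call $f\colon M\to M$ a {\em Seifert homeomorphism supported in $P$} if $P\subset M$ is a compact 3-dimensional submanifold with a Seifert fibration, $f$ is the identity outside the interior of $P$, and $f$ sends fibres to fibres. The submanifold $P$ may be empty or disconnected, and its boundary may be compressible. For irreducible manifolds, Johannson's work and geometrization show that these homeomorphisms account for almost everything:

\begin{theorem}{\normalfont(\cite[Corollary 27.6]{Jo}, \cite{HM}).}\label{t:Jo}
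If $M\neq T^3$ is irreducible, then there is a Seifert fibred submanifold $P\ne M$ such that the Seifert homeomorphisms supported in $P$ represent a subgroup of finite index in $\Mod(M)$.
\end{theorem}

For reducible manifolds one has instead a generating set: homeomorphisms preserving the summands, interchanges, spins and slides \cite{CR,Mc}. Neofytidis and Wang \cite{NW} showed that if $f$ leaves an incompressible surface invariant, then slides that do not move this surface turn $f$ into a homeomorphism preserving a prime summand. They deduced which 3-manifolds contain Anosov tori. Such results describe $f$ only modulo slides, and products of slides are as complicated as automorphisms of free groups; compare \cite{CO}.

For surfaces, Thurston's theory reads the structure of a homeomorphism from the geometry of its mapping torus. One way to say this uses Gromov's {\em minimal volume} $\MinVol(W)$, the infimum of the volumes of the metrics on a closed manifold $W$ with sectional curvatures in $[-1,1]$. In genus at least two, the mapping torus has zero minimal volume exactly when a power of the monodromy is isotopic to a product of twists along disjoint curves. In all other cases its simplicial volume is positive. One dimension higher, the usual lower bounds for the minimal volume \cite{Gr} give no information. The Euler characteristic and the signature of $M_f$ are zero, and moreover:

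\begin{theorem}{\normalfont(Bucher--Neofytidis \cite{BN}; Bargagnati--Casali--Milizia--Moraschini \cite{BCMM}).}\label{t:BN}
The simplicial volume and the minimal volume entropy of every $M_f$ vanish.
\end{theorem}

\begin{question}\label{q}
For which $f\colon M\to M$ does $M_f$ have zero minimal volume?
\end{question}

By Cheeger and Gromov \cite{CG2}, zero minimal volume forces an F-structure of positive rank, that is, a compatible system of local torus actions whose orbits have positive dimension. The authors of \cite{BCMM} ask whether $M_f$ always has an F-structure. They propose atoroidal homeomorphisms of sums of copies of $S^1\times S^2$ as test cases, and they note that a negative answer would need structural information about fundamental groups.

Our main result answers Question \ref{q} up to finite covers. The minimal volume is exactly the obstruction to putting a homeomorphism in Johannson's form.

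\begin{theorem}\label{t:main}
Let $M\ne T^3$ have torsion-free fundamental group. For a homeomorphism $f\colon M\to M$ the following are equivalent:
\begin{itemize}
\item[(1)] some power $f^k$, $k\ge1$, is isotopic to a Seifert homeomorphism;
\item[(2)] $\MinVol(M_{f^k})=0$ for some $k\geq1$;
\item[(3)] for some $k\ge1$, $\pi_1(M_{f^k})$ is the fundamental group of a closed orientable 4-manifold with an F-structure of positive rank.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:virtual}
Let $M$ be any closed oriented reducible 3-manifold. Some finite cover of $M_f$ has zero minimal volume if and only if some power of $f$ has a lift to a finite cover of $M$ that is isotopic to a Seifert homeomorphism.
\end{corollary}

If fixed points are allowed, every finitely presented group is the fundamental group of a 4-manifold with an F-structure; see \cite{ST}. In positive rank there are strong restrictions, and these are the source of the implication (3)$\Rightarrow$(1).

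\begin{theorem}\label{t:structure}
Let $W$ be a closed orientable 4-manifold with an F-structure of positive rank, and suppose that $G=\pi_1(W)$ is torsion-free and one-ended. Then $W$ can be cut into pieces $P_v$ along disjoint closed orientable hypersurfaces $N_e$ with virtually polycyclic fundamental groups, so that the following holds. If $G_v$ and $G_e$ denote the images of $\pi_1(P_v)$ and $\pi_1(N_e)$ in $G$, then each $G_v$ has one of these forms:
\begin{itemize}
\item[(a)] it has a non-trivial finitely generated abelian normal subgroup $O_v$ that is contained in every incident $G_e$;
\item[(b)] it is a free group, possibly trivial, or the group of a closed surface;
\item[(c)] it is the group of a compact 3-manifold $Q_v$ whose boundary components are $\pi_1$-injective tori and Klein bottles. These correspond bijectively to the incident $N_e$ with $G_e$ non-cyclic, and they carry the groups $G_e$.
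\end{itemize}
\end{theorem}

Decompositions of collapsed 4-manifolds go back to \cite{CG1,Ro}. The difficulty is that the pieces need not be $\pi_1$-injective. The rest of $W$ might kill a whole peripheral subgroup of a 3-manifold group, and arbitrary finitely presented groups arise in that way. We exclude this by a count of Betti numbers (Lemma \ref{l:filling}).

The analogy with surfaces stops at the size of the minimal volume. It grows linearly along the powers of a pseudo-Anosov map, whereas we prove:

\begin{theorem}\label{t:bounded}
For every closed oriented 3-manifold $M$ there is a constant $C(M)$ such that $\MinVol(M_f)\le C(M)$ for all $f\colon M\to M$.
\end{theorem}

The simplicial volume is multiplicative in finite covers and is at most a constant times the minimal volume. So Theorem \ref{t:bounded} contains the result of Bucher and Neofytidis.

As an application we treat the test cases of \cite{BCMM}. An automorphism of a free group is {\em atoroidal} if it has no non-trivial periodic conjugacy class. Such automorphisms exist in every rank $m\geq3$ \cite{GS,BH}.

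\begin{corollary}\label{c:atoroidal}
Let $M=\#_mS^1\times S^2$, $m\ge3$, and let $f$ induce an atoroidal automorphism. Then $M_f$ has an F-structure, but no closed orientable 4-manifold with fundamental group $\pi_1(M_f)$ has one of positive rank. There is a universal $\varepsilon>0$ such that
$$\varepsilon\le\MinVol(M_{f^k})\le C(M)\quad\text{for all }k\ge1.$$
\end{corollary}

By \cite{PP}, these mapping tori collapse with curvature bounded below and have zero minimal topological entropy. Kotschick \cite{Ko} used gauge theory to find 4-manifolds of positive minimal volume with vanishing characteristic numbers and simplicial volume. His obstruction depends on the smooth structure, while ours depends only on the fundamental group. For geometric 4-manifolds see \cite{Su}.

Two things are not decided here: whether $M_f$ itself has zero minimal volume when one of its finite covers does, and which mapping tori in general have F-structures with fixed points.

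\subsection*{Outline}
Section \ref{s:background} collects the background. Theorem \ref{t:structure} is proved in Section \ref{s:structure}, Theorem \ref{t:main} and Corollary \ref{c:virtual} in Section \ref{s:main}, and Theorem \ref{t:bounded} and Corollary \ref{c:atoroidal} in Section \ref{s:bounded}.

\section{Mapping class groups and F-structures}\label{s:background}

{\em 1. Irreducible manifolds.} Here is how Theorem \ref{t:Jo} follows from its sources. If $M$ is not Haken, then $\Mod(M)$ is finite. If $M$ is Haken, then the Dehn twists along incompressible tori generate a subgroup of finite index. Unless $M$ is flat, each such torus can be made vertical in the characteristic submanifold. We take this submanifold as $P$, removing a fibred solid torus if it is all of $M$. Four of the five flat manifolds other than $T^3$ have finite mapping class group. For the remaining one, the mapping torus of $-id$, the twists along vertical tori of the fibration over $S^2(2,2,2,2)$ generate a subgroup of finite index.

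\medskip

{\em 2. Compression bodies.} Let $Y$ be a closed oriented 3-manifold, possibly empty or disconnected. A {\em compression body} is an oriented 4-manifold $V$ obtained from $Y\times[0,1]$ and some 4-balls by attaching 1-handles away from the inner boundary $Y\times0$. The rest of $\partial V$ is the outer boundary $\partial_+V$. If $V$ is connected, then $\partial_+V$ is the connected sum of the components of $Y$ and of copies of $S^1\times S^2$, and $\pi_1(\partial_+V)=\pi_1(V)$. Thus $M=\partial_+V$ with $Y=M_1\sqcup\dots\sqcup M_n$. We use three known facts \cite{Mc,Oe}, \cite[Section 2]{HW}.

\begin{itemize}
\item[(M1)] Every homeomorphism of $M$ extends to a diffeomorphism of $V$. Indeed, each of the four kinds of generators does.
\item[(M2)] An automorphism of $\pi_1(M)$ that agrees on each $\pi_1(M_i)$ with some conjugation is induced by a homeomorphism of $M$.
\item[(M3)] The kernel of $\Mod(M)\to\Out(\pi_1(M))$ is finite.
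\end{itemize}

\medskip

{\em 3. Pure structures.} A {\em pure structure of dimension $k$} on a manifold $U$ is an effective smooth $T^k$-action on a normal covering of each component of $U$. The action must be normalised by the deck group, and it must descend to a finite covering of a saturated neighbourhood of each point. Here {\em orbit} means the image of an orbit in $U$, and a set is {\em saturated} if it is a union of orbits.

A {\em circle structure} is a pure structure of dimension one without fixed points. Two circle structures with the same orbits differ by a reparametrisation and can be interpolated, so only the orbits matter. In particular, Seifert manifolds and the mapping tori of their fibre-preserving homeomorphisms have circle structures.

Let $P$ be compact and connected, with a pure structure of dimension $k$ and orbit space $B$. Then $\dim B=\dim P-k$. The first three statements below are standard consequences of the slice theorem, and the last is in \cite[Section 1]{CG1}.

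\begin{itemize}
\item[(P1)] The map $\pi_1(P)\to\pi_1(B)$ is onto, and its kernel is normally generated by loops in orbits.
\item[(P2)] The image of $\pi_1(T^k)$ is normal in $\pi_1(P)$. It lies in the image of the group of every orbit, with finite index.
\item[(P3)] If $\dim B\le1$, then $\pi_1(P)$ is virtually polycyclic, since a principal orbit carries a normal subgroup with virtually cyclic quotient. If $\dim B=2$, then $B$ is a surface. For a circle structure on an orientable 4-manifold, the isotropy groups act on the slices by rotations, so $B$ is a 3-manifold.
\item[(P4)] If there are no fixed points, then $\chi(P)=0$.
\end{itemize}

\medskip

{\em 4. F-structures.} Take a regular atlas \cite[Section 1]{CG1} of an F-structure on a closed 4-manifold $W$, and group the charts by the dimensions of their tori. The result is an open cover $W=U_1\cup\dots\cup U_4$ with a pure structure of dimension $k$ on $U_k$. For $j<k$, the set $U_j\cap U_k$ is saturated for both structures, and there the smaller torus acts as a subtorus of the larger. The F-structure has {\em positive rank} if every point lies in some orbit of positive dimension. We use two theorems of Cheeger and Gromov.

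\begin{itemize}
\item[(F1)] There is $\varepsilon>0$ such that every closed 4-manifold with minimal volume less than $\varepsilon$ has an F-structure of positive rank \cite{CG2}.
\item[(F2)] Suppose that $W$ is cut along 3-tori into pieces with circle structures, and that near each 3-torus both structures are given by translations. Then $\MinVol(W)=0$. This is a special case of the theorem on polarized F-structures in \cite{CG1}.
\end{itemize}

\section{Fundamental groups of collapsed 4-manifolds}\label{s:structure}

We cut $W$ into pieces with pure structures. When the orbits of a piece are trivial in $G$, we show that the rest of $W$ affects its group only by Dehn fillings.

\begin{proof}[Proof of Theorem \ref{t:structure}]
If $U_4\ne\emptyset$, then $W$ is a single orbit and (a) holds with no cuts. So let $U_4=\emptyset$. An effective $T^3$-action in dimension four has no fixed point. Fixed points of an effective $T^2$-action are isolated, so they would be fixed by any larger torus, and positive rank excludes them. The fixed set of the structure on $U_1$ is saturated and lies in $U_2\cup U_3$, and we delete it from $U_1$. Now none of the three structures has a fixed point.

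Using an invariant function, choose a compact saturated 4-manifold $P^3\subset U_3$ that contains $W-(U_1\cup U_2)$ in its interior. Let $W'$ be the closure of $W-P^3$. Each component of $\partial W'$ is a single orbit, so it lies in $U_2$ or misses $U_2$. In the same way choose $P^2\subset U_2\cap W'$ to be a neighbourhood in $W'$ of $W'-U_1$ and of $\partial W'\cap U_2$. The closure $P^1$ of $W'-P^2$ is a saturated submanifold of $U_1$.

Let the $P_v$ be the components of $P^1$, $P^2$ and $P^3$, and let the $N_e$ be their boundary components. Each $N_e$ is saturated for the structures on both of its sides. One of these has dimension at least two, so $\pi_1(N_e)$ is virtually polycyclic by (P3). The lifts of the $N_e$ to the universal cover are dual to a tree with a $G$-action. This exhibits $G$ as the fundamental group of a finite graph of groups with groups $G_v$ and $G_e$.

\begin{lemma}\label{l:filling}
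Let $X\subset W$ be a connected union of pieces with connected boundary $N$, such that $\pi_1(X)\to G$ is trivial. Suppose that $N$ has a circle structure whose orbit space $S$ is not a sphere. Then there is a homomorphism $u\colon\pi_1(X)\to\Z$ that is onto on $\pi_1(N)$ and vanishes on the orbits in $N$.
\end{lemma}

\begin{proof}
The surjection $H_1(X;\Z)\to H_1(X,N;\Z)$ factors through $H_1(W;\Z)$, so it is zero. Hence $H_1(X,N;\Z)=0$. It follows that $H_1(N;\Z)\to H_1(X;\Z)$ is onto and that $b_3(X)=0$. By (P4) we have $\chi(X)=0$, so $b_2(X)=b_1(X)-1$. Duality and the exact sequence of the pair give
$$b_1(N)\le b_1(X)+b_2(X)=2b_1(X)-1.$$
In particular $b_1(X)\geq1$. If the orbits are trivial in $H_1(N;\mathbb Q)$, then any epimorphism $u$ will do. Otherwise the orbits can be oriented coherently, so $S$ is orientable and $b_1(N)\ge b_1(S)\ge2$. Then $b_1(X)\ge2$, and some epimorphism $u$ vanishes on a regular orbit, hence on all orbits.
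\end{proof}

Fix a piece $P_v\subset P^k$. Let $O_v\subset G$ be the image of $\pi_1(T^k)$. If $O_v\ne1$, then (a) holds by (P2). If $G_v=1$, then (b) holds. So suppose that $O_v=1\ne G_v$.

Since $G$ is torsion-free, every orbit in $P_v$ has trivial image in $G$. By (P1), $G_v$ is a quotient of $\pi_1(B)$, where $B$ is the orbit space of $P_v$. Likewise each incident $G_e$ is a quotient of $\pi_1(S_e)$, where $S_e\subset\partial B$ is the image of $N_e$. If $k=3$, then $G_v$ is cyclic and (b) holds. Let $k\le2$.

For each incident $e$ we choose a quotient $\pi_1(S_e)\to L_e$. If $G_e\ne1$, we take $L_e=G_e$. Suppose that $G_e=1$. Since $G$ is one-ended, $N_e$ bounds a union of pieces $X_e$ with trivial image in $G$, and $X_e$ does not contain $P_v$. If $k=1$ and $S_e\ne S^2$, we let $u_e\colon\pi_1(X_e)\to L_e=\Z$ be given by Lemma \ref{l:filling}. Otherwise we let $L_e$ and $u_e$ be trivial. Let $\Gamma$ be the quotient of $\pi_1(B)$ by the normal closure of the kernels of all the maps $\pi_1(S_e)\to L_e$.

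We claim that the natural surjection $\Gamma\to G_v$ is an isomorphism. Each incident $G_e$ maps to $\Gamma$, and this map is injective because its composition with $\Gamma\to G_v$ is. So we can replace $G_v$ by $\Gamma$ in the graph of groups, obtaining a group $G'$ that contains $\Gamma$. Van Kampen's theorem now defines a homomorphism $G=\pi_1(W)\to G'$, as follows. On $\pi_1(P_v)$ use the projection to $\Gamma$. On each $\pi_1(X_e)$ use $u_e$ followed by $L_e\to\Gamma$. On each remaining $\pi_1(P_w)$ use the projection to $G_w$. These maps agree on the hypersurfaces. Therefore $\pi_1(P_v)\to\Gamma$ factors through $G_v$, which proves the claim.

\medskip

{\em Case 1: $k=2$.} Here $B$ is a surface, each $S_e$ is an arc or a circle, and each $\pi_1(S_e)\to L_e$ is trivial or injective. So $\Gamma$ is the group of $B$ with some boundary circles capped off, and (b) holds.

\medskip

{\em Case 2: $k=1$.} Here $B$ is a 3-manifold, and its boundary components $S_e$ have virtually polycyclic groups. Fill the spheres with balls. For any other $S_e$, the quotient $L_e$ is non-trivial and torsion-free. Hence $S_e$ is a torus or a Klein bottle, and $L_e$ is $\Z$ or $\pi_1(S_e)$. If $L_e=\Z$, the kernel is generated by a two-sided simple closed curve, and we attach a solid torus or solid Klein bottle with this meridian. The resulting manifold $Q_v$ has group $\Gamma=G_v$ and satisfies (c).
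\end{proof}

\section{Invariant splittings and Seifert homeomorphisms}\label{s:main}

We apply Theorem \ref{t:structure} to obtain an $f$-invariant splitting of $\pi_1(M)$. From this splitting we then rebuild $M$, together with a Seifert homeomorphism.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $g$ be a Seifert homeomorphism supported in $P$. After adding a collar to $P$, we may assume that $g$ is the identity near $\partial P$. Then $M_g$ is the union of the mapping torus of $g|_P$ and of $\overline{M-P}\times S^1$, and (F2) applies. Thus (1) implies (2). By (F1), (2) implies (3).

Assume (3). If $M$ is prime, then (1) holds by Theorem \ref{t:Jo} or because $\Mod(S^1\times S^2)$ is finite. So let $M$ be non-prime, and put $H=\pi_1(M)$. The $M_i$ are aspherical. We call the conjugates $A$ of the groups $\pi_1(M_i)$ the {\em factors}, and write $M_A$ for the corresponding summand. Every one-ended free factor of $H$ is a factor. Factors are malnormal. They do not split over a trivial or infinite cyclic group, since they are Poincar\'e duality groups of dimension three.

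After replacing $f$ by a power, we have a manifold $W$ as in (3) with
$$G=\pi_1(W)=H\rtimes_{f_*}\Z.$$
Let $\xi\colon G\to\Z$ be the projection. The group $G$ is torsion-free and one-ended, so Theorem \ref{t:structure} applies. We will repeatedly {\em pass to a power}. This replaces $f$ by $f^k$, $G$ by $\xi^{-1}(k\Z)$, $\xi$ by $\xi/k$, and $W$ by a cyclic cover. It changes neither the dual tree nor the conclusions of Theorem \ref{t:structure}.

Since $H$ is not virtually polycyclic, it fixes no edge of the dual tree. So it has a unique minimal subtree $T_0$, possibly a vertex. This subtree is $G$-invariant, and $T_0/H$ is finite. Let $T$ consist of the vertices and edges whose stabilisers are not contained in $H$. Then $T\supset T_0$. Stabilisers increase as one moves towards $T_0$, so $T$ is a subtree. After passing to a power, $\xi$ maps the stabiliser of each vertex and edge of $T$ onto $\Z$. Hence
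$$\Lambda=T/G=T/H$$
is a finite graph of groups both for $G$ and for $H$. From now on, vertices and edges are those of $T$ or of $\Lambda$. We write $H_v=G_v\cap H$ and $H_e=G_e\cap H$. All these groups are finitely generated.

If $H_e$ is not cyclic, then $G_e$ has Hirsch length at least three. So $N_e$ is aspherical and $\pi_1(N_e)=G_e$. Being orientable, $N_e$ is then a torus bundle with fibre group $H_e\cong\Z^2$. We call $e$ a {\em trivial}, {\em cyclic} or {\em torus edge} according as $H_e$ is $1$, $\Z$ or $\Z^2$.

For a factor $A$, let $T_A$ be its minimal subtree, which may be a single vertex.

\begin{lemma}\label{l:tori}
The edges of $T_A$ are exactly the torus edges with $H_e\subset A$. The tree $T_A$ is dual to a family of disjoint incompressible tori in $M_A$.
\end{lemma}

\begin{proof}
If $e\subset T_A$, then $A$ splits over $A\cap H_e$, so this group is not cyclic. Hence $H_e\cong\Z^2$ and $H_e\subset A$.

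For the converse, we first note that at every vertex $v$
\begin{equation}\label{e:sum}
\sum\pm[H_{e'}]=0\quad\text{in }H_2(H_v;\Z),
\end{equation}
where $e'$ runs over the $H_v$-orbits of torus edges at $v$. To see this, represent $\xi$ by a map $P_v\to S^1$. Choose it to be the bundle projection on the boundary components given by torus edges, and constant on those where $\xi$ vanishes. A generic level set is an oriented 3-manifold whose group maps into $H_v$. Its boundary consists of the tori in \eqref{e:sum} and of surfaces with cyclic image in $H_v$. The latter are trivial in $H_2(H_v;\Z)$.

By malnormality, the torus edges with $H_e\subset A$ form finitely many $A$-orbits. Suppose that some of them lie outside $T_A$. Let $e$ be one that is farthest from $T_A$, and let $v$ be its far endpoint. Then $A\cap H_v=H_e$. By the Kurosh theorem there is a retraction $r\colon H_v\to H_e$ that kills $A'\cap H_v$ for every factor $A'$ not conjugate to $A$ under $H_v$. By the choice of $e$, no other torus edge at $v$ has its group in $A$. So $r$ kills every term of \eqref{e:sum} except $[H_e]$, which it sends to a generator of $H_2(H_e;\Z)$. This is a contradiction.

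Now choose an equivariant map $\widetilde M_A\to T_A$ such that the preimage of the midpoints of the edges projects to an incompressible surface, with as few components as possible. The components are tori, and their dual tree maps onto $T_A$. This map preserves edge stabilisers, because the group of an embedded incompressible torus is not properly contained in another $\Z^2$.

If two edges had the same image, then so would two adjacent edges. These would have the same stabiliser $K$. They would lie in different orbits, since an element carrying one to the other would belong to $K$. So they would correspond to two distinct tori that bound a product \cite{Wa}, and both tori could be removed. Hence the map of trees is an isomorphism.
\end{proof}

Cut each $M_i$ along these tori, and call the components {\em chambers}. If $v\notin T_A$, then $A\cap H_v$ fixes the first edge from $v$ towards $T_A$, so it is cyclic by Lemma \ref{l:tori}. The Kurosh theorem therefore gives
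\begin{equation}\label{e:kurosh}
H_v=\pi_1(E_1)*\dots*\pi_1(E_p)*(\text{a free group}),\qquad p\ge0,
\end{equation}
where the $E_j$ are chambers. Each chamber occurs at exactly one vertex of $\Lambda$. The ends of torus edges at $v$ correspond to the boundary tori of $E_1,\dots,E_p$.

\begin{lemma}\label{l:types}
After passing to a power and modifying $\Lambda$, we may keep these properties and give each vertex $v$ one of three types.
\begin{itemize}
\item {\em Identity vertex:} some central element $t_v\in G_v$ with $\xi(t_v)=1$ lies in every incident $G_e$.
\item {\em Seifert vertex:} $H_v=\pi_1(E)$ for a Seifert fibred chamber $E$. The regular fibre generates a normal subgroup of $G_v$ that meets every incident $H_e$ non-trivially.
\item {\em Surface vertex:} $G_v$ is the group of a bundle over $S^1$ whose fibre $\Sigma_v$ is a compact surface with non-empty boundary, and $H_v=\pi_1(\Sigma_v)$. The non-trivial edges at $v$ correspond to distinct components of $\partial\Sigma_v$, and their groups $G_e$ are those of the corresponding boundary components of the bundle.
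\end{itemize}
\end{lemma}

\begin{proof}
{\em Case 1: $H_v$ is cyclic.} If $H_v=1$, then all incident $G_e$ equal $G_v$, and $v$ is an identity vertex. Let $H_v\cong\Z$. After passing to a power, $G_v=H_v\times\langle t_v\rangle$. The groups $G_e$ of the cyclic edges at $v$ have finite index in $G_v$, so after passing to a further power they contain $t_v$. Add a new vertex $w$ joined to $v$ by a new edge, both with group $G_v$, and move the ends of the trivial edges from $v$ to $w$. Then $v$ is an identity vertex, and $w$ is a surface vertex with $\Sigma_w$ an annulus.

From now on $H_v$ is not cyclic. This excludes alternative (b) of Theorem \ref{t:structure}, because $H_v$ is a finitely generated normal subgroup of infinite index in $G_v$.

\medskip

{\em Case 2: alternative (c).} The group $G_v$ is torsion-free and one-ended, so $Q_v$ is $P^2$-irreducible by the Poincar\'e conjecture. By Stallings' fibration theorem \cite[Chapter 11]{He}, $Q_v$ fibres with a fibre $\Sigma_v$ whose group is $H_v$. Each boundary component gives an edge of $\Lambda$, and it meets $\Sigma_v$ in one circle because $\xi(G_e)=\Z$. The other edges at $v$ have $G_e\cong\Z$, so they are trivial edges. If $\Sigma_v$ were closed, then $H_v$ would be a one-ended free factor of $H$ and a surface group, which is impossible. So $v$ is a surface vertex.

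\medskip

{\em Case 3: alternative (a) with $O_v\cap H=1$.} Then $\xi$ is injective on $O_v$, and the normal subgroups $O_v$ and $H_v$ commute. After passing to a power, $v$ is an identity vertex.

\medskip

{\em Case 4: alternative (a) with $Z=O_v\cap H\ne1$.} The group $Z$ is abelian and normal in $H_v$, so \eqref{e:kurosh} reduces to $H_v=\pi_1(E)$. If $Z$ is cyclic, then $E$ has a Seifert fibration whose regular fibre group contains $Z$ \cite[Section 2.5]{AFW}. The fibre group is the largest normal cyclic subgroup of $H_v$ containing $Z$, so it is normal in $G_v$. Thus $v$ is a Seifert vertex.

If $Z$ is not cyclic, then all edges at $v$ are torus edges. There is at least one, since $H$ is not a factor. So $\pi_1(E)$ has a normal peripheral subgroup of rank two, and $E$ is an $I$-bundle over the Klein bottle or the torus. In the first case $v$ is a Seifert vertex, for the fibration whose regular fibre generates the centre. In the second case $v$ has valence two, and both edge groups equal $G_v$. The two edges are distinct, again because $H$ is not a factor. We erase $v$ and merge these edges, which amounts to deleting one of two parallel tori.
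\end{proof}

We now build a 4-manifold with a diffeomorphism from $\Lambda$. To each vertex we assign a compact oriented 4-manifold $V_v$, its {\em block}, and an orientation-preserving diffeomorphism $F_v$ of $V_v$. The group of the mapping torus of $F_v$ will be identified with $G_v$, compatibly with $\xi$. To the ends of edges at $v$ we assign disjoint invariant {\em ports}
$$T^r\times B^{3-r}\subset\partial V_v,\qquad r=\operatorname{rank}H_e,$$
whose mapping tori carry the groups $G_e$. On a port with $r\le1$, $F_v$ will be the identity. On a port with $r=2$, it will be the product of an affine map and the identity. We pass to powers as needed, and in particular assume that $G_e$ is abelian when $r\le1$.

\medskip

{\em Identity vertices.} Following \eqref{e:kurosh}, form $V_v$ from the products $E_j\times[0,1]$ and from 4-balls, by attaching 1-handles to the $E_j\times1$ and to the balls. Let $F_v$ be the identity. The ports of the torus edges are the components of $\partial E_j\times[0,1]$. The other ports are balls, and neighbourhoods of knots that generate the groups $H_e$. They lie in $\partial V_v$, away from the $E_j\times0$. The handles and knots will be specified in Lemma \ref{l:body}.

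\medskip

{\em Seifert vertices.} The monodromy of $G_v=H_v\rtimes\Z$ preserves the fibre group and the peripheral structure of $E$. It is therefore induced by a fibre-preserving diffeomorphism $\psi$ of $E$ \cite{Wa,LR}. Put $V_v=E\times[0,1]$ and $F_v=\psi\times id$.

For a torus edge, $G_e$ permutes the boundary planes of $\widetilde E$ stabilised by $H_e$, of which there are at most two. So after passing to a power, the mapping torus of the corresponding boundary torus carries $G_e$. We make $\psi$ affine near this torus, in coordinates where the fibres are straight. Its linear part may be assumed unipotent. If the linear part is trivial, we make $\psi$ the identity there. The port is this torus times $[0,1]$.

For a cyclic edge, $H_e$ has finite image in the group of the base orbifold. If this image is non-trivial, it fixes a unique point of the universal cover of the orbifold, and so $G_e$ preserves a lift of a singular fibre. If the image is trivial, we push a regular point of the base along a suitable path. This changes $\psi$ by a fibre-preserving isotopy, after which $G_e$ preserves a lift of a regular fibre. Different edges of this second kind use different fibres, and each isotopy avoids the fibres already chosen.

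In both cases $\psi$ preserves the direction of the fibre, so we can make $\psi$ the identity on a fibred solid torus $U$ around it. Now $G_e$ has finite index in $\pi_1(U\times S^1)$. After passing to a power, $G_e=H_e\times\pi_1(S^1)$. The port is a neighbourhood of a knot in $U\times1$ that generates $H_e$.

\medskip

{\em Surface vertices.} Let $\psi$ be the monodromy on $\Sigma_v$. The groups $G_e$ of the trivial edges are carried by disjoint sections of the bundle. So we may assume that $\psi$ is the identity near $\partial\Sigma_v$ and on one disc for each trivial edge, the mapping torus of this disc carrying $G_e$. Let $V_v$ be the disc bundle of $\det(T\Sigma_v)\oplus\R$, which is an orientable 4-manifold, and let $F_v$ be the natural lift of $\psi$. The ports of the cyclic edges are the solid tori over the corresponding boundary circles. Those of the trivial edges are balls in $\partial V_v$ over the chosen discs.

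\medskip

Join the two ports of each edge $e$ by a {\em neck} $T^r\times B^{3-r}\times[0,1]$, respecting the orientations and the identifications with $H_e$. For $r=2$ this is the gluing in $M_A\times[0,1]$. An element of $G_e$ with $\xi=1$ determines lifts $x\mapsto Lx+b_0$ and $x\mapsto Lx+b_1$ to $\R^r$ of the maps on the two ports. Choose a path $b_s$ from $b_0$ to $b_1$, and extend these maps over the neck by
$$(x,y,s)\longmapsto(Lx+b_s,y,s).$$
We obtain a 4-manifold $V'$ and a diffeomorphism $F$ of $V'$. The mapping torus of $F$ is a graph of spaces realising $\Lambda$, so its group is $G$. Thus $\pi_1(V')=H$ and $F_*=f_*$ in $\Out(H)$.

The chambers $E\times0$ and the necks between them reassemble to the oriented manifolds $M_i$, which carry the factors. Let $\partial_+V'$ be the rest of $\partial V'$. Then $F|_{\partial_+V'}$ is a Seifert homeomorphism. Indeed, it is supported in the Seifert chambers $E\times 1$, in the circle bundles over the $\Sigma_v$, and in the copies of $T^2\times[0,1]$ coming from the necks with $r\ge1$. A neck with $L\ne id$ joins two Seifert chambers whose fibres are parallel to the unique eigenline of $L$, so their fibrations extend across it invariantly. On the other necks $F$ is a Dehn twist. Finally, $F$ is the identity near the remaining ports and on fibred neighbourhoods of them, which we delete from the support.

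\begin{lemma}\label{l:body}
The blocks and ports of the identity vertices can be chosen so that $V'$ is a compression body.
\end{lemma}

\begin{proof}
In this proof we ignore $G$ and $F$. We simplify the graph of groups for $H$ by three operations, which may disconnect it.

\begin{itemize}
\item[(i)] Replace each identity vertex by its Grushko decomposition relative to the incident edge groups, and then delete all trivial edges. The old block is defined to be the union of the new blocks and the necks between them. The deleted necks are 1-handles.
\item[(ii)] If some component of $\partial\Sigma_v$ carries no edge, delete the surface vertex $v$ and its edges. The surface is obtained from collars of the boundary circles that do carry edges by adding 0-handles and 1-handles. So restoring its block and necks only adds 0-handles and 1-handles.
\item[(iii)] Delete an identity vertex of valence one with $H_v=H_e\cong\Z$, together with its edge. We take its block to be a collar of its port, so restoring it does not change the manifold.
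\end{itemize}

In each case, if the simpler graph is realised by compression bodies, then so is the original one. The ports that have to be restored at identity vertices can be any balls or knots in the prescribed homotopy classes, disjoint from the existing ports. Note also that the group of each component remains a free factor of $H$.

Apply (i), then (ii) or (iii), and repeat for as long as possible. This process stops, because (ii) and (iii) reduce the total number of cyclic edges and surface vertices. Suppose that a cyclic edge survives, and let $K$ be the group of its component. Every vertex group is freely indecomposable relative to its incident edge groups, and this remains true when we collapse the torus edges. Since (ii) and (iii) do not apply, no vertex of valence one has the same group as its edge. So we have a non-trivial minimal splitting of $K$ over infinite cyclic groups.

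By Wilton's variant of Shenitzer's theorem \cite[Theorem 18]{Wi}, a finitely generated group with such a splitting is one-ended when all its vertex groups are freely indecomposable relative to their incident edge groups. Hence $K$ is a factor that splits over $\Z$, which is impossible.

So no cyclic edge survives, and therefore no surface vertex does. What remains is realised by the products $M_i\times[0,1]$ and by 4-balls.
\end{proof}

Let $V$ be the compression body with $\partial_+V=M$. Then $V$ and $V'$ have the same oriented inner boundary and isomorphic groups, so they are diffeomorphic relative to the inner boundary. The induced isomorphism differs from our identification $\pi_1(V')=H$ by an automorphism as in (M2). Hence some homeomorphism $M\to\partial_+V'$ induces that identification. It conjugates $F|_{\partial_+V'}$ to a Seifert homeomorphism $g$ of $M$ with $g_*=f_*$ in $\Out(H)$.

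By (M3), the classes of $g^jf^{-j}$ take only finitely many values in $\Mod(M)$. If the values for $i<j$ agree, then $f^{j-i}$ is isotopic to the Seifert homeomorphism $g^{j-i}$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:virtual}]
The connected finite covers of $M_f$ are the mapping tori of the lifts of powers of $f$ to finite covers of $M$. Vanishing of the minimal volume passes to finite covers, and the group of any such fibre has a torsion-free characteristic subgroup of finite index. No cover of $M$ is $T^3$, since $\pi_2(M)\ne0$. So the necessity follows from Theorem \ref{t:main}. The sufficiency follows from the first paragraph of its proof, which holds for every 3-manifold.
\end{proof}

\section{Surgeries with bounded volume}\label{s:bounded}

We will show that all mapping tori of $M$ are obtained from finitely many compact manifolds by attaching pieces with circle structures. By the collapsing construction of \cite{CG1}, the topology of such a piece has no effect on the volume required:

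\begin{lemma}\label{l:collapse}
Let $X$ be a compact 4-manifold with a circle structure on $\partial X$. There is a constant $C$ such that $\MinVol(X\cup_{\partial X}P)\le C$ for every compact $P$ with $\partial P=\partial X$ over which this circle structure extends.
\end{lemma}

\begin{proof}
For an invariant metric $g$ and $0<\delta\le1$, let $g_\delta$ be obtained by multiplying lengths along the orbits by $\delta$. The curvature of $g_\delta$ is bounded independently of $\delta$ \cite{CG1}. Fix an invariant metric $h$ on $\partial X$, and a metric on $X$ that equals $dr^2+h$ near the boundary. On cylinders over $\partial X$, consider the metrics
$$dr^2+a(r)^2h_{b(r)},\qquad a\ge1\ge b>0,$$
where the first two derivatives of $\log a$ and $\log b$ have absolute value at most one. By the curvature formulas for a Riemannian submersion with circle fibres, their curvature is bounded in terms of $h$ alone.

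Given $P$, choose an invariant metric $g$ on it that equals $dr^2+h$ near the boundary. Choose $R\ge1$ so that $R^2g_\delta$ has curvature in $[-1,1]$ for all $\delta$. Join $X$ to $(P,R^2g_\delta)$ by two cylinders. On the first, $a=1$ and $b$ decreases from $1$ to $\delta$, at a fixed exponential rate away from the ends. Its volume is bounded in terms of $h$. On the second, $b=\delta$ and $a$ increases from $1$ to $R$. The volumes of the second cylinder and of $P$ tend to zero with $\delta$. So for small $\delta$ we have bounds on curvature and volume that do not depend on $P$, and we rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Remove an open 4-ball from the compression body of $M$. The result $V$ is obtained from $Y\times[0,1]$ by attaching $q=n+m$ 1-handles, where $Y=S^3\sqcup M_1\sqcup\dots\sqcup M_n$. By (M1), $f$ extends over $V$. Let $f'$ be the restriction of the extension to $Y$. The mapping torus of the extension is obtained from $Y_{f'}\times[0,1]$ by attaching $q$ 1-handles and $q$ 2-handles. Hence $M_f$ is obtained from $Y_{f'}$ by $q$ surgeries on 0-spheres followed by $q$ surgeries on circles.

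\medskip

{\em Step 1: the manifold $Y_{f'}$.} There are Seifert fibred submanifolds $P_1,P_2,P_3$ of $Y$, containing no component of $Y$, with the following property. Every $f'$ is isotopic to $gs_1s_2s_3$, where $g$ lies in a fixed finite set and $s_j$ is a Seifert homeomorphism supported in $P_j$.

For components other than $T^3$ this is Theorem \ref{t:Jo}. For $T^3$, let $\mathcal S_j\subset SL_3(\Z)$ be the stabiliser of the basis vector $e_j$. Any primitive vector is sent into the span of $e_1$ and $e_2$ by an element of $\mathcal S_1$, and then to $e_1$ by an element of $\mathcal S_3$. So $SL_3(\Z)=\mathcal S_1\mathcal S_3\mathcal S_1$. The elements of $\mathcal S_j$ preserve the fibration of $T^3$ in the direction $e_j$, and a fibre-preserving isotopy makes them the identity on a fixed fibred solid torus.

Choose disjoint closed intervals $I_1,I_2,I_3\subset(0,1)$, suitably ordered. Then $Y_{f'}$ is obtained from $Y_g$ by cutting out each $P_j\times I_j$ and regluing it by $s_j$ along one face. Thus $Y_{f'}=X\cup P$ as in Lemma \ref{l:collapse}, where $X$ and the circle structure on $\partial X$ come from a finite list. Moreover, $X$ meets each component of $Y_{f'}$ in a connected set that carries its whole fundamental group.

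\medskip

{\em Step 2: the surgeries.} We perform the surgeries on 0-spheres inside $X$, which can be done in finitely many ways. We obtain a connected manifold $X'\cup P$, where $X'$ is connected, comes from a finite list, and carries the whole fundamental group.

A neighbourhood of a generating bouquet of circles in $X'$ has the form $\Omega\times D^2$, with $\Omega$ a planar surface. Taking an annulus in $D^2$, we find a copy of $J\times S^1$ in $X'$. Here $J=\Omega\times[0,1]$ is a handlebody and $\pi_1(J)\to\pi_1(X')$ is onto. We fix this copy for each $X'$. Homotopic links in a 4-manifold are isotopic, so we may assume that the $q$ surgery circles form a link $L\times1\subset J\times S^1$.

Let $\nu$ be a tubular neighbourhood of $L$ in $J$. Each of the $q$ components of $\nu\times S^1$ is a copy of $S^1\times D^2\times S^1$. Surgery on $S^1\times0\times1$ turns it into one of two fixed manifolds, according to the framing. Let $X''$ be the disjoint union of these $q$ manifolds and the closure of $X'-(J\times S^1)$. Then
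$$M_f=X''\cup\bigl(P\sqcup(\overline{J-\nu}\times S^1)\bigr),$$
where the last part has the circle structure given by its $S^1$ factor. The manifold $X''$ and the circle structure on its boundary come from a finite list that depends only on $M$. Lemma \ref{l:collapse} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:atoroidal}]
Suppose that condition (3) of Theorem \ref{t:main} holds, and consider the graph of groups in Lemma \ref{l:types}. Since $H$ is free, there are no Seifert vertices. A surface vertex gives a subgroup $\Z^2$ of $G$, and so does an identity vertex with $H_v\ne1$. If all $H_v$ are trivial, then all stabilisers in $T$ coincide and $G=H\times\Z$. In every case $G$ contains $\Z^2$, so $f_*$ has a non-trivial periodic conjugacy class. This is a contradiction. Hence (3) fails, and the two bounds follow from (F1) and Theorem \ref{t:bounded}.

It remains to find an F-structure on $M_f$. In the preceding proof we now have $Y=S^3$. So $M_f$ is obtained by surgery on $m$ circles from
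$$\#_{m+1}S^1\times S^3=\partial(J\times D^2),$$
where $J$ is a handlebody of genus $m+1$. As before, the circles form a link $L\times1\subset J\times S^1$. Rotation of $D^2$ gives a circle action on the complement of $\nu\times S^1$.

Since $\pi_1(SO(2))\to\pi_1(SO(3))$ is onto, we can trivialise $\nu$ so that each surgery uses the product framing. Each component of $\nu\times S^1$ then becomes
$$S^1\times\overline{(D^2\times S^1)-B^3}\ \cup\ D^2\times S^2,$$
on which the circle acts by rotating the first factors. Near each separating 3-torus the two circle actions commute. They define an F-structure on $M_f$, with fixed points.
\end{proof}

\end{document}
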